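\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Act}{\text{\sc Act}}
\newcommand{\muhml}{\mu\text{HML}}
\newcommand{\true}{\texttt{tt}}
\newcommand{\false}{\texttt{ff}}
\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\mend}{\texttt{end}}
\newcommand{\rec}{\texttt{rec}\,}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\nx}{\mathsf{nx}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Ne}{\mathit{Ne}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Tail}{\mathit{Tail}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\begin{document}

\title{From Automata to Monitors and\\ HML with Recursion in Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

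\begin{abstract}
We study the cost of writing an automaton as a single recursive term. The known
translations into monitors and into HML with recursion are exponential, and for
regular monitors this is unavoidable. We prove that, over traces, every
alternating parity automaton is equivalent to a guarded formula of HML with
recursion (the linear-time $\mu$-calculus) of \emph{polynomial length}. As a
consequence, every irrevocable finite automaton has a parallel monitor of
polynomial size that contains no nondeterministic sum and accepts exactly the
same finite traces. We also prove that, over infinite traces, sharing
subformulae gains only polynomially in size, and that guarded transformation is
polynomial in the number of distinct subformulae. When the number of priorities
is unbounded, our bounds use the recent polynomial-time algorithm for parity games.
\end{abstract}

\section{Introduction}

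A \emph{monitor} reads the trace of a running system and reports a verdict on it.
In the framework of Francalanza, Aceto, and Ing\'olfsd\'ottir \cite{FAI},
monitors are terms of a small process calculus, and they are synthesized from
formulae of Hennessy-Milner logic with recursion ($\muhml$). Terms and formulae
are trees, in which recursion can only jump back to an ancestor. An automaton is
an arbitrary graph. Whenever a construction on monitors or formulae passes
through automata, one has to pay for turning the graph back into a tree.

Aceto, Achilleos, Francalanza, Ing\'olfsd\'ottir, and Kjartansson \cite{det}
determinize monitors at a doubly exponential cost. One exponential comes from the
subset construction and the other from writing the resulting automaton as a term.
They prove that automata are exponentially more succinct than their monitors,
which are now called \emph{regular}. Later work introduced \emph{parallel}
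monitors, which combine the verdicts of their components conjunctively or
disjunctively and correspond to the linear-time interpretation of $\muhml$
\cite{adv}. The cost of eliminating parallel composition was determined in
\cite{cost}. For the cost of turning an automaton into a parallel monitor, or into
a formula, we know of no earlier bound below exponential, even for deterministic
automata.

This is a general question about fixpoint notation. An automaton is a system of
equations, and Beki\'c's principle \cite{Bekic} turns such a system into one
formula by eliminating the variables in turn, at an exponential cost. Bruse,
Friedmann, and Lange \cite{BFL} point out that only exponential translations are
known, and leave open whether systems of equations are exponentially more succinct
than formulae. For regular expressions, the corresponding exponential cost is
known to be necessary \cite{EZ,GH}.

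We show that over traces no exponential cost is necessary.
\begin{enumerate}
\item Every alternating parity automaton has an equivalent guarded formula of
polynomial length, which can be computed in polynomial time
(Theorem~\ref{thm:main}). Length counts every symbol of the formula, with no
sharing. In particular, this applies to B\"uchi automata.
\item Every irrevocable finite automaton, and more generally every alternating
reachability automaton, has an equivalent parallel monitor of polynomial size
(Theorem~\ref{thm:monitor}). All sums in this monitor are deterministic in the
sense of \cite{det}, and the verdict is not delayed.
\item Over infinite traces, a well-named formula with $N$ distinct subformulae is
equivalent to a formula of length $N^{O(1)}$, and also to a guarded well-named
formula with $N^{O(1)}$ distinct subformulae (Corollary~\ref{cor:shared}).
\end{enumerate}
The last statement concerns a second question of \cite{BFL}, where it is shown
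that earlier guarded transformations, claimed to be polynomial in this measure,
are in fact exponential. The questions in \cite{BFL} are posed for arbitrary
transition systems; our answers are for linear time only.

\paragraph{Why Short Formulae Exist:}
Beki\'c elimination keeps the state of the automaton in the syntax of the formula.
We keep it in the \emph{position} at which the formula is evaluated. If the
positions of a trace were numbered $0,1,\ldots,n-1$ cyclically, then one recursion
variable could stand for state $r$ at the positions numbered $r$, and so carry the
values of $n$ states. A trace has no such numbering, but we define one from its
contents. The definition fails only when the trace soon ends or becomes periodic,
and we then evaluate the automaton directly. What remains is to simulate
polynomially many steps of the automaton with a short formula. For this we show
that a fixpoint binder can name a subformula at some positions while being
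transparent at others.

\paragraph{Earlier Work:}
Several ingredients have a history. Encoding a run in a single set of positions,
block by block, is the idea behind Thomas's theorem that one existential set
quantifier suffices to define a regular language \cite{Thomas}. There the
quantifier can guess the block boundaries, whereas here they must be determined by
the remainder of the trace. Lemma~\ref{lem:marker} is an efficient version of
Krieger's marker lemma \cite{Krieger}, proved by colour reduction in the style of
\cite{CV,Linial}, and Lemma~\ref{lem:period} is a weak form of the Fine--Wilf
theorem \cite{FW}. That formulae can evaluate circuits on a fixed transition
system is attributed to Dziembowski, Jurdzi\'nski, and Niwi\'nski \cite{DJN},
whose manuscript we have not seen. The size measures for formulae are compared by
Kupke, Marti, and Venema \cite{KMV}.

\paragraph{Overview:}
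Section~\ref{sec:background} fixes the definitions and states the results that we
use. Section~\ref{sec:rewriting} rewrites acyclic systems of equations as short
formulae. Section~\ref{sec:bounds} translates arbitrary automata into formulae and
monitors. Section~\ref{sec:shared} extends the translation to shared subformulae,
and Section~\ref{sec:conclusions} collects the bounds.

\section{Background}
\label{sec:background}

\subsection{Basic Definitions: Formulae, Automata, and Monitors}

\subsubsection{Traces}
We fix a finite set $\Act$ of $b\geq 2$ actions and treat $b$ as a constant. A
\emph{trace} is a finite or infinite word $w=w_0w_1\cdots$ over $\Act$. We write
$w[i,j)$ for $w_i\cdots w_{j-1}$ and $w[i..]$ for the result of deleting the first
$i$ actions. An assertion about $w_i$, $w[i,j)$, or $w[i..]$ includes the assertion
that it exists. A trace is \emph{constant} if it does not contain two different
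actions, and $\NC$ is the set of traces that are not constant. A trace $w$ has
\emph{period} $p\geq1$ if $w_i=w_{i+p}$ whenever $i+p<|w|$.

\subsubsection{The Logic}
The formulae of $\muhml$ are given by
\[
\varphi ::= \true \mid \false \mid \varphi\wedge\varphi \mid \varphi\vee\varphi
\mid \dia{a}\varphi \mid [a]\varphi \mid X \mid \min X.\varphi \mid \max X.\varphi .
\]
Given an environment that maps variables to sets of traces, the \emph{value} of a
formula is a set of traces. The value of $\dia{a}\varphi$ consists of the traces
$aw$ with $w$ in the value of $\varphi$, and $[a]$ is the dual modality. The
binders denote least and greatest fixed points. Restricted to infinite traces,
this is the linear-time semantics of \cite{adv}. We identify a formula with its
value when the environment is clear.

The \emph{length} of a formula is the number of nodes in its syntax tree. A
formula is \emph{guarded} if each occurrence of a variable lies under a modality,
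which for a bound variable must be inside its binder. A \emph{min-formula} contains
neither $[a]$ nor $\max$. We write $\nx(\chi)$ for
$\bigvee_{a\in\Act}\dia{a}\chi$. This abbreviation makes $b$ copies of $\chi$, so
it cannot be nested freely.

\subsubsection{Automata}
An \emph{(alternating parity) automaton} is a tuple $A=(Q,\delta,q_0,\Omega)$. Here
$Q=\{0,\ldots,n-1\}$, each $\delta(q)$ is built with $\wedge$ and $\vee$ from
$\true$, $\false$, and \emph{atoms} $\dia{a}q'$, and
$\Omega:Q\to\{1,\ldots,d\}$ assigns priorities. Its size $|A|$ is the total length
of the $\delta(q)$. Without loss of generality, $n\geq2$ and $d\leq n+1$.

The \emph{acceptance game} has positions $(q,w)$. In each round, Verifier chooses a
set of atoms of the form $\dia{w_0}q'$ that makes $\delta(q)$ true; if $w$ is empty,
this set must be empty. Refuter then chooses one of these atoms, and the play moves
to $(q',w[1..])$. A player who cannot move loses. Verifier wins an infinite play if
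the largest priority that occurs infinitely often is even. Let $L(q)$ be the set of
traces $w$ such that Verifier wins from $(q,w)$, and let $L(A)=L(q_0)$. The sets
$L(q)$ satisfy the equations $q=\delta(q)$. If a finite trace is in $L(q)$, then so
are all of its extensions.

When $d=1$, we call $A$ a \emph{reachability automaton}. An NFA is
\emph{irrevocable} \cite{det} if each accepting state has, for each action, a
transition to an accepting state. An irrevocable NFA with $n$ states gives a
reachability automaton of size $O(n^2)$ that accepts the same finite traces:
put $\delta(q)=\true$ for accepting $q$, and otherwise let $\delta(q)$ be the
disjunction of the transitions from $q$.

\subsubsection{Monitors}
\emph{Parallel monitors} \cite{adv,cost} are given by
\[
m ::= v \mid a.m \mid m+m \mid \rec x.m \mid x \mid m\otimes m \mid m\oplus m,
\qquad v\in\{\yes,\no,\mend\}.
\]
\emph{Regular} monitors are those without $\otimes$ and $\oplus$. The size of a
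monitor is the number of nodes in its syntax tree. The basic transitions are
$a.m\xrightarrow{a}m$, $v\xrightarrow{a}v$, and
$\rec x.m\xrightarrow{\tau}m[\rec x.m/x]$. A sum has the transitions of its
summands. The two components of a parallel composition take visible actions
together and $\tau$-steps separately. Verdicts are combined by the following
$\tau$-steps and their mirror images, where $\odot\in\{\otimes,\oplus\}$:
\begin{gather*}
\yes\otimes m\xrightarrow{\tau}m,\qquad \no\otimes m\xrightarrow{\tau}\no,\qquad
\mend\odot\mend\xrightarrow{\tau}\mend,\\
\yes\oplus m\xrightarrow{\tau}\yes,\qquad \no\oplus m\xrightarrow{\tau}m .
\end{gather*}
A monitor \emph{accepts} a finite trace if some execution on it reaches $\yes$. A
sum is \emph{deterministic} if its summands are prefixed by distinct actions.

\subsection{Previous Results}

The following theorem is our point of comparison, and its language is our running
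example. Let $M_n=\{0,1\}^*\,1\,\{0,1\}^{n-1}\,e\,\{0,1,e\}^*$.

\begin{theorem}[\cite{det}]\label{thm:old}
Every irrevocable NFA with $n$ states has an equivalent regular monitor of size
$2^{O(n\log n)}$. The language $M_n$ has an irrevocable NFA with $n+2$ states, but
every regular monitor for it has size at least $3\cdot2^{n-1}$, and size
$2^{2^{\Omega(n)}}$ if all of its sums are deterministic.
\end{theorem}

We use two standard facts about games. Let $\sigma_k$ be $\max$ for even $k$ and
$\min$ for odd $k$.

\begin{theorem}[\cite{EJ,BKMP}]\label{thm:games}
\begin{enumerate}
\item[(a)] In a parity game, Verifier has one positional strategy that wins from
all of his winning positions.
\item[(b)] Let $f$ be a monotone function from $d$-tuples of sets of traces to
sets of traces. Then $\sigma_dX_d.\cdots\sigma_1X_1.f(X_1,\ldots,X_d)$ is the set
of traces from which Verifier wins the following \emph{fixpoint game}. At $v$,
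Verifier chooses $\bT=(T_1,\ldots,T_d)$ with $v\in f(\bT)$. Refuter chooses $k$ and
$v'\in T_k$. The round has priority $k$, and the play continues from $v'$. The
winning conditions are as in the acceptance game.
\end{enumerate}
\end{theorem}

The next result is recent. We cite the self-contained proof by Comin, which builds
on work of OpenAI and also credits the result to Hajiaghayi and Mittal.

\begin{theorem}[{\cite[Theorem 1]{Comin}}]\label{thm:parity}
The winner of a finite parity game can be computed in deterministic polynomial time.
\end{theorem}

We use Theorem~\ref{thm:parity} once, in Lemma~\ref{lem:theta}, on games with $d$
priorities. For every fixed $d$, ordinary fixpoint iteration suffices instead, so
our results on monitors and on B\"uchi automata do not depend on it. Using the
algorithm of \cite{CJKLS} in its place gives quasi-polynomial bounds for
unbounded~$d$.

\section{Rewriting Acyclic Systems of Equations}
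\label{sec:rewriting}

We first treat systems without recursion. Plain substitution turns such a system
into an exponentially long formula. We avoid this by introducing fixpoints.

\begin{definition}
An \emph{acyclic system} $S$ is a list of equations $Y_1=F_1,\ldots,Y_m=F_m$. Each
$F_j$ is built with $\wedge$, $\vee$, $\dia{a}$, and $\nxt$ from $\true$, $\false$,
\emph{inputs}, and variables $Y_i$ with $i<j$. Every occurrence of a $Y_i$ is
immediately under a modality. The inputs are guarded formulae, possibly open, that
do not mention the $Y_i$. The modality $\nxt$ has the meaning of $\nx$, but counts
as one symbol.

The \emph{value} of $S$ is that of $Y_m$, and its \emph{size} is its total length,
inputs included. Its \emph{unfolding} is the result of substituting all equations
into $F_m$. Its \emph{depth} is the modal depth of the unfolding, where inputs
count as depth~$0$.
\end{definition}

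We regard a single expression as a system with one equation.

\begin{example}
Suppose that $Z$ does not occur in $\chi$, and consider
\[
\min Z.\big((\dia{0}\true\wedge\chi)\vee(\dia{1}\true\wedge\psi)\big).
\]
On traces that begin with $0$, the variable $Z$ has the value of $\chi$. On traces
that begin with $1$, the whole formula has the value of $\psi$. Thus $\psi$ can use
$Z$ any number of times as a name for $\chi$, provided that it does so at positions
that carry a $0$.
\end{example}

\begin{lemma}[Sharing]\label{lem:sharing}
From an acyclic system $S$ one can compute in polynomial time a guarded formula
$\sh(S)$ such that, in every environment:
\begin{enumerate}
\item[(a)] the value of $\sh(S)$ is contained in the value of $S$;
\item[(b)] if $h\geq1$ is at least the depth of $S$, then the two values agree on
every trace $w$ with $w[h..]\in\NC$;
\item[(c)] if $S$ has no inputs, then the two values are equal.
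\end{enumerate}
The free variables of $\sh(S)$ are among those of the inputs. Outside the inputs,
$\sh(S)$ contains neither $[a]$ nor $\max$.
\end{lemma}

\begin{proof}
\emph{Normalization.} Outside the inputs, introduce a new variable for every
argument of a modality that is not already a variable. Then replace each $\nxt Y$
by $\bigvee_a\dia{a}Y$. This preserves the value and the depth, and increases the
size by a constant factor. Each $F_j$ is now a positive Boolean combination of
$\true$, $\false$, inputs, and atoms $\dia{a}Y_i$.

Fix an environment. Define $\hat Y_j$ recursively as the intersection of $\NC$ with
the value of $F_j$ when each $Y_i$ is read as $\hat Y_i$. A trace with a suffix in
$\NC$ is itself in $\NC$. So, by induction on $j$, we have $\hat Y_j\subseteq Y_j$,
and the two sets agree on $w$ whenever $w[h_j..]\in\NC$, where $h_j$ is the depth
of $Y_j$. For (a) and (b), it therefore suffices to build a formula with value
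$\hat Y_m$.

\emph{Colours.} A trace in $\NC$ begins with $a^kc$ for a unique $a$, $k\geq1$, and
$c\neq a$. Its \emph{colour} is the pair consisting of $a$ and the parity of $k$.
The two colours for $a$ are defined by
\[
O_a=\min Z.\Big(\dia{a}\bigvee_{c\neq a}\dia{c}\true\ \vee\ \dia{a}\dia{a}Z\Big)
\qquad\text{and}\qquad \dia{a}O_a .
\]
Let $K$ be one of these $2b$ formulae and let $\overline K$ be the disjunction of
the others. Then $K$ and $\overline K$ partition $\NC$, and
\begin{equation}\label{eq:colour}
w\in K \quad\text{implies}\quad w[1..]\notin K .
\end{equation}

\emph{The formula.} Take fresh variables $Z_1,\ldots,Z_{m-1}$. Let $G_j$ be $F_j$
with each $Y_i$ replaced by $Z_i$. Let $H_j$ be $F_j$ with each $Y_i$ replaced by
$(\overline K\wedge Z_i)\vee(K\wedge G_i)$. Put $\psi_m=G_m$ and, for $j<m$,
\[
\psi_j=\min Z_j.\big((\overline K\wedge H_j)\vee(K\wedge\psi_{j+1})\big).
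\]
Call an extension of the environment \emph{$j$-correct} if, for all $i<j$, the
value of $Z_i$ agrees with $\hat Y_i$ outside $K$. In a $j$-correct environment,
\eqref{eq:colour} shows that $G_i$ agrees with $\hat Y_i$ on $K$ for all $i\leq j$.
Hence $(\overline K\wedge Z_i)\vee(K\wedge G_i)$ has value $\hat Y_i$ for $i<j$,
and so $\overline K\wedge H_j$ has value $\hat Y_j\setminus K$.

We claim that, in a $j$-correct environment, $\psi_j$ agrees with $\hat Y_m$ on $K$.
For $j=m$ we have just shown this. For $j<m$ we use downward induction. Let $T$ be
the value of $\psi_j$. It equals the value of the body of $\psi_j$ when $Z_j$ is
mapped to $T$. Since $Z_j$ does not occur in $H_j$, we get
$T\setminus K=\hat Y_j\setminus K$. Mapping $Z_j$ to $T$ therefore gives a
$(j+1)$-correct environment. On $K$, the set $T$ agrees with the value of
$\psi_{j+1}$ in that environment, and thus with $\hat Y_m$. This proves the claim.

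Every environment is $1$-correct. So the disjunction of $K\wedge\psi_1$ over the
$2b$ colours has value $\hat Y_m$. Its length is quadratic in the size of $S$. It
is guarded, because the inputs are guarded and each $Z_i$ occurs under a modality
in the $G_j$ and $H_j$.

\emph{Systems without inputs.} Here membership in $Y_j$ is preserved by extending
a trace and depends only on its first $m$ actions. For each action $a$, compute the
least $k\leq m$ with $a^k\in Y_j$, if there is one, and let $U_j$ be the
disjunction of the corresponding formulae $\dia{a}^k\true$. Then
$U_j\subseteq Y_j$, and the two sets agree on constant traces. Replace each atom
$\dia{a}Y_i$ by $\dia{a}Y_i\vee\dia{a}U_i$, where the second disjunct is an input.
For the new system, induction on $j$ gives $\hat Y_j=Y_j\cap\NC$, and therefore
$\hat Y_j\cup U_j=Y_j$. We take for $\sh(S)$ the disjunction of $U_m$ and the
formula constructed above for the new system. This proves (c), which implies (a)
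and (b). \qed
\end{proof}

\begin{example}
Let $S$ consist of $Y_1=\dia{e}\true$ and $Y_{j+1}=\dia{0}Y_j\vee\dia{1}Y_j$ for
$1\leq j<n$. On finite traces, the formula
$\min X.(\dia{0}X\vee\dia{1}X\vee\dia{1}\sh(S))$ defines $M_n$, and it has length
$O(n^2)$.
\end{example}

An acyclic system evaluates one layer of a circuit per action. It can therefore
perform any polynomial-time test on a factor that lies far enough ahead. We present
a word in $\Act^R$ to a circuit through the $bR$ bits ``action number $i$ is $a$''.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit of size $s$ on $\Act^R$ and a number $\Delta\geq s$, one can
compute, in time polynomial in $s+R+\Delta$, an acyclic system without inputs whose
value is the set of traces $w$ such that the circuit accepts $w[\Delta,\Delta+R)$.
\end{lemma}

\begin{proof}
Push the negations to the leaves. Each leaf now tests whether action number $i$
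belongs to a set $I\subseteq\Act$, the other gates are binary $\wedge$ and $\vee$,
and the height is at most $s$. For each $j\leq\Delta$ and each gate $g$ of height
at most $j$, introduce a variable $Y_{g,j}$. Its right-hand side is
$\bigvee_{a\in I}\nxt^{j+i}\dia{a}\true$ if $g$ is a leaf, and
$\nxt Y_{g',j-1}\ast\nxt Y_{g'',j-1}$ if $g=g'\ast g''$. By induction, a trace $w$
of length at least $j+R$ is in $Y_{g,j}$ exactly when $g$ is true on $w[j,j+R)$.
The last equation is the one for the output gate and $j=\Delta$, with the extra
conjunct $\nxt^{\Delta+R}\true$. \qed
\end{proof}

\section{Bounds for Translating Automata}
\label{sec:bounds}

Fix an automaton $A$ with $n$ states and $d$ priorities. A period is \emph{short}
if it is at most $n$. In this section $\sh$ is nested only a constant number of
times, so all formulae have polynomial length.

\subsection{Markers and Clocks}

\begin{lemma}\label{lem:period}
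Let $u$ be a finite word of length at least $2n$ with a short period $p$. If the
word formed by the last $2n+1$ actions of $ua$ has a short period, then $ua$ has
period $p$.
\end{lemma}

\begin{proof}
Let $w=ua$ and $j=|u|$, and let $p'$ be the second period. Then
$w_j=w_{j-p'}=w_{j-p'-p}=w_{j-p}$. The middle equality uses $p$ and the other two
use $p'$. \qed
\end{proof}

\begin{lemma}[Markers]\label{lem:marker}
There are a number $\Gamma=n^{O(1)}$ and a set of words of length $5n$, called
\emph{markers} and recognizable in time polynomial in $n$, such that:
\begin{enumerate}
\item[(a)] no marker has a short period;
\item[(b)] any two occurrences of markers in a trace start more than $n$ positions
apart;
\item[(c)] if $|x|=|y|=\Gamma$ and no factor of the finite word $xvy$ is a marker,
then $v$ has a short period.
\end{enumerate}
\end{lemma}

\begin{proof}
We give position $i$ of a word $w$ a label that depends only on $w[i,i+3n)$. Let
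$V_i$ be the number whose base-$b$ digits are $w[i,i+2n)$, and consider the
differences $V_i-V_{i+k}$ for $1\leq k\leq n$. If one of them is zero, the label is
$\infty$, and in that case $w[i,i+2n+1)$ has a short period.

Otherwise $w[i,i+3n)$ has no short period. The product of the differences is then
nonzero, with absolute value less than $b^{2n^2}\leq2^{2bn^2}$. So one of the first
$2bn^2$ primes divides none of them. The label is $(\pi,V_i\bmod\pi)$ for the least
such prime $\pi$. The number $\lambda$ of possible finite labels is polynomial in
$n$. By the choice of $\pi$, distinct positions at distance at most $n$ never have
the same finite label. Order the finite labels lexicographically, and put $\infty$
above them.

A word of length $5n$ is a marker if the label of position $n$ is finite and is
least among the labels of positions $0,\ldots,2n$. Then (a) is immediate. If two
markers started at $i<j\leq i+n$, positions $i+n$ and $j+n$ would have the same
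finite label. This proves (b).

For (c), put $\Gamma=n\lambda+4n$. Suppose that some position of $v$ has a finite
label in $xvy$. Move from it to a position at distance at most $n$ with a smaller
label, and repeat while this is possible. After fewer than $\lambda$ moves we stop
at position $n$ of a marker that lies inside $xvy$, a contradiction. Hence each
factor of length $2n+1$ that starts in $v$ has a short period. Repeated use of
Lemma~\ref{lem:period} extends the period of the first such factor over all
of~$v$. \qed
\end{proof}

We now number positions cyclically. We count backwards from a nearby marker or,
inside a long periodic stretch, from the action that breaks the period.

\begin{lemma}[Clock]\label{lem:clock}
In time polynomial in $n$, one can compute closed guarded min-formulae
$C_0,\ldots,C_{n-1}$ and a number $D=n^{O(1)}$ such that, for every trace $w$:
\begin{enumerate}
\item[(a)] $w$ satisfies at most one $C_r$;
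\item[(b)] if $w\in C_r$, then $w[n..]\in\NC$;
\item[(c)] either $|w|\leq D$, or $w[D..]$ has a short period, or there is an
$\ell$ with $2n\leq\ell\leq D$ such that $w[\ell+r..]\in C_r$ for all $r<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a circuit that recognizes markers, let $s\geq n$ be a polynomial bound on its
size, and put $J=s+6n$. For $p\leq n$, let $\beta_p(w)$ be the least $j$ such that
$w_j$ and $w_{j+p}$ exist and differ; it is undefined if $w$ has period $p$. We let
$C_r=C'_r\vee C''_r$, where
\begin{itemize}
\item $C'_r$ says that a marker starts at position $s+n-r$, and
\item $C''_r$ says that, for some $p\leq n$, $\beta_p(w)$ is defined,
$\beta_p(w)\geq J$, and $\beta_p(w)+p+r\equiv0\pmod n$.
\end{itemize}

\emph{The formulae.} Lemmata~\ref{lem:circuit} and~\ref{lem:sharing}(c) provide
$C'_r$. Lemma~\ref{lem:sharing}(c) also provides closed formulae $\Eq_{j,p}$ for
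``$w_j=w_{j+p}$'' and $\Ne_p$ for ``$w_0\neq w_p$'', both of which require the two
actions to exist. For $j\geq1$, consider the system
\[
S_{p,j}(\chi)=\bigwedge_{i<j}\nxt^{i}\Eq_{0,p}\ \wedge\ \nxt^{j-1}\nx(\chi),
\]
whose inputs are $\Eq_{0,p}$ and $\nx(\chi)$. Put
$P_p=\min Y.(\Ne_p\vee\sh(S_{p,n}(Y)))$.

We claim that $P_p$ defines the set of traces $w$ for which $\beta_p(w)$ is defined
and divisible by $n$. This set is a prefixed point of the body by
Lemma~\ref{lem:sharing}(a). Each of its members is in $P_p$ by induction on
$\beta_p(w)$: if $\beta_p(w)\geq n$, then $w[n..]\in\NC$, so
Lemma~\ref{lem:sharing}(b) applies. For the same reasons, we may take
$C''_r=\bigvee_{p\leq n}\sh(S_{p,j(p,r)}(P_p))$, where $j(p,r)$ is the least
$j\geq J$ with $j+p+r\equiv0\pmod n$.

\emph{Properties (a) and (b).} The $C'_r$ are pairwise disjoint by
Lemma~\ref{lem:marker}(b). A trace in $C'_r$ has a marker inside $w[0,J)$, whereas
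for a trace in $C''_{r'}$ this prefix has a short period. So $C'_r$ and $C''_{r'}$
are disjoint. Next, suppose that $\beta_p(w)$ and $\beta_{p'}(w)$ are both at least
$J$ and that $j=\beta_p(w)+p<\beta_{p'}(w)+p'$. Then $w[0,j)$ has period $p$ and
$w[0,j+1)$ has period $p'$. By Lemma~\ref{lem:period}, $w[0,j+1)$ has period $p$,
contrary to the definition of $\beta_p$. So $\beta_p(w)+p$ does not depend on the
witness $p$, and the $C''_r$ are pairwise disjoint. Property (b) holds because the
marker, or the pair of different actions, lies inside $w[n..]$.

\emph{Property (c).} Put $j_0=s+3n$, $j_1=j_0+\Gamma$, $j_2=j_1+J+3n$, and
$D=j_2+\Gamma$. Assume that $|w|>D$ and that $w[D..]$ has no short period. If a
marker inside $w[j_0,D)$ starts at position $j$ of $w$, take $\ell=j-s-n$. Then
$w[\ell+r..]\in C'_r$ for all $r<n$.

Otherwise, $w[j_1,j_2)$ has a short period $p$ by Lemma~\ref{lem:marker}(c). The
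trace $w[j_1..]$ does not have period $p$, so $\beta=\beta_p(w[j_1..])$ is defined,
and $\beta\geq J+2n$. Choose $0\leq i<n$ with $\beta-i+p\equiv0\pmod n$, and take
$\ell=j_1+i$. For $r<n$ we have $\beta_p(w[\ell+r..])=\beta-i-r\geq J$, and so
$w[\ell+r..]\in C''_r$. \qed
\end{proof}

\subsection{Repetitive Traces}

Call $w$ \emph{repetitive} if $|w|\leq D$ or $w[D..]$ has a short period. On these
traces the clock may fail, so we treat them separately.

\begin{lemma}\label{lem:theta}
For each state $q$, one can compute in polynomial time a closed guarded formula
$\theta_q$ such that $\theta_q\subseteq L(q)$ and the two sets agree on repetitive
traces. If $d=1$, then $\theta_q$ is a min-formula.
\end{lemma}

\begin{proof}
\emph{Finite traces.} For every state $r$, let $Y_{r,0}$ be $\delta(r)$ with all
atoms replaced by $\false$, and add the equations
\begin{equation}\label{eq:unroll}
Y_{r,h+1}=\delta(r)\ \text{ with each atom $\dia{a}r'$ replaced by
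$\dia{a}Y_{r',h}$}.
\end{equation}
Then $w\in Y_{q,h}$ exactly when the prefix of $w$ of length $\min(h,|w|)$ is in
$L(q)$. By Lemma~\ref{lem:sharing}(c), there is a short formula $\theta'_q$ with
value $Y_{q,D+n^2}$. Clearly $\theta'_q\subseteq L(q)$.

Let $w\in L(q)$ be finite and repetitive. If $|w|\leq D+n^2$, then
$w\in\theta'_q$. Otherwise $w=xv$, where $|x|=D$ and $v$ is a prefix of $u^\omega$
for a word $u$ of length $p\leq n$. Let $R_h$ be the set of pairs $(r,i)$ with
$i<p$ and $u^\omega[i,i+h)\in L(r)$. These sets increase with $h$, and $R_{h+1}$ is
obtained from $R_h$ by a function that does not depend on $h$. There are at most
$n^2$ pairs, so the sequence is constant from $h=n^2$ on. Thus $v$ and $v[0,n^2)$
are accepted from the same states. The same then holds for $xv$ and $xv[0,n^2)$, so
$w\in\theta'_q$.

If $d=1$, we take $\theta_q=\theta'_q$. Indeed, a winning strategy then admits only
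finite plays. By K\"onig's lemma, an infinite trace in $L(q)$ has a finite prefix
in $L(q)$, and prefixes of repetitive traces are repetitive.

\emph{Infinite traces.} Let $d>1$ and $p\leq n$. The formula
$\Tail_p=\max Y.(\Eq_{D,p}\wedge\nx(Y))$ says that $w$ is infinite and $w[D..]$ has
period $p$. For $u\in\Act^p$, the question whether $u^\omega\in L(r)$ is a parity
game with $O(p|A|)$ vertices and $d$ priorities. By Theorem~\ref{thm:parity}, we
can construct a circuit of polynomial size that decides it from $u$.

For each state $r$, apply Lemma~\ref{lem:circuit} to this circuit, with $\Delta$ a
multiple of $p$, and call the last variable of the resulting system $Y_{r,0}$. Add
the equations \eqref{eq:unroll}, ending with $Y_{q,D}$, to obtain a system
$S'_{q,p}$ without inputs. If $w\in\Tail_p$, then $w[D..]=u^\omega$ for the word
$u$ that the circuits read. Hence $w[D..]\in Y_{r,0}$ exactly when
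$w[D..]\in L(r)$, and so $w\in Y_{q,D}$ exactly when $w\in L(q)$. We take
$\theta_q=\theta'_q\vee\bigvee_{p\leq n}(\Tail_p\wedge\sh(S'_{q,p}))$. \qed
\end{proof}

\subsection{From Automata to Formulae}

We call a trace $v\in C_r$ a \emph{code} of the position $(r,v[n-r..])$ of the
acceptance game. By Lemma~\ref{lem:clock}(a), a trace is a code of at most one
position. If $w[\ell+r..]\in C_r$ for all $r<n$, then these $n$ suffixes of $w$ are
codes of the $n$ positions $(r,w[\ell+n..])$.

We use variables $X_1,\ldots,X_d$, with values $\bT=(T_1,\ldots,T_d)$. Fix a trace
$w$ and a number $\ell$ with $2n\leq\ell\leq D$. We describe the first $\ell+n$
rounds of the acceptance game by statements $\Win(r,k,t)$, where $r$ is the state
after $t$ rounds and $k$ records the largest priority seen before it:
\begin{itemize}
\item $\Win(r,k,\ell+n)$ holds if $w[\ell+r..]\in C_r\cap T_k$;
\item for $t<\ell+n$, $\Win(r,k,t)$ holds if $\delta(r)$ is true when each atom
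$\dia{a}r'$ is read as ``$w_t=a$ and $\Win(r',k',t+1)$'', where
$k'=\max(k,\Omega(r))$.
\end{itemize}

The codes lie \emph{before} the end of these rounds, and a formula cannot look
back. We therefore simulate two rounds for each action, so that round $t$ is
evaluated at position $\half{t}$. Since $\ell\geq2n\geq4$, we have
$\half{(\ell+n)}\leq\ell-1$. Define the expression
\[
F(r,k,\ell+n)=\nxt^{\,\ell+r-1-\half{(\ell+n)}}\ \nx(C_r\wedge X_k),
\]
in which $\nx(C_r\wedge X_k)$ is an input. For $t<\ell+n$, let $F(r,k,t)$ be
$\delta(r)$ with each atom $\dia{a}r'$ replaced by
\[
\nxt^{\,t-\half{t}}\dia{a}\true\ \wedge\
\begin{cases}
F(r',k',t+1) & \text{if $t$ is even},\\
\nxt Y_{r',k',t+1} & \text{if $t$ is odd}.
\end{cases}
\]
Let $B_{q,\ell}$ be the acyclic system of the equations $Y_{r,k,t}=F(r,k,t)$ for
even $t$, listed by decreasing $t$ and ending with $Y_{q,1,0}$. Each right-hand
side nests the transition function at most twice, so the system has polynomial
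size. Its depth is at most $\ell+n$. By downward induction on $t$, whenever
$w[\half{t}..]$ exists, it satisfies $F(r,k,t)$ exactly when $\Win(r,k,t)$ holds.
Thus $w$ is in the value of $B_{q,\ell}$ exactly when $\Win(q,1,0)$ holds. Put
\[
\Step_q=\theta_q\vee\bigvee_{2n\leq\ell\leq D}\sh(B_{q,\ell}),
\]
and write $\Step_q(\bT)$ for its value.

A \emph{block} is a finite part of a play that has at least one round. Its
\emph{priority} is the largest priority of the states from which its rounds are
played. Fix a positional strategy $\eta$ for the acceptance game as in
Theorem~\ref{thm:games}(a).

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(a)] Let $w\in\Step_q(\bT)$. Then $w\in L(q)$, or else Verifier can force
from $(q,w)$ one of two outcomes: Refuter cannot move, or a block of some priority
$k$ is played that ends in a position with a code in $T_k$.
\item[(b)] Let $w\in L(q)$. Then there is a tuple $\bT$ with $w\in\Step_q(\bT)$
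such that every $v\in T_k$ is a code of a position reached from $(q,w)$ by a block
of priority $k$ that follows $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w\in\theta_q$, then $w\in L(q)$. Otherwise, by Lemma~\ref{lem:sharing}(a),
$\Win(q,1,0)$ holds for some $\ell$. In each of the next $\ell+n$ rounds, Verifier
chooses the atoms that are true in the definition of $\Win$. This maintains $\Win$.
If Refuter can always move, the block has some priority $k$ and ends in a position
$(r,w[\ell+n..])$ such that $\Win(r,k,\ell+n)$ holds. Then $w[\ell+r..]$ is a code
of this position and belongs to $T_k$.

(b) If $w$ is repetitive, then $w\in\theta_q$, and we let all $T_k$ be empty.
Otherwise, take $\ell$ from Lemma~\ref{lem:clock}(c). Let $T_k$ contain
$w[\ell+r..]$ for each $r$ such that a block of $\ell+n$ rounds and priority $k$,
following $\eta$, leads from $(q,w)$ to $(r,w[\ell+n..])$. These traces are codes
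of the required positions. By downward induction on $t$, $\Win$ holds along every
play from $(q,w)$ that follows $\eta$. In particular, $\Win(q,1,0)$ holds. Since
$w[\ell..]\in C_0$, Lemma~\ref{lem:clock}(b) gives $w[\ell+n..]\in\NC$. So
$w\in\sh(B_{q,\ell})$ by Lemma~\ref{lem:sharing}(b). \qed
\end{proof}

\begin{theorem}\label{thm:main}
For every alternating parity automaton $A$, one can compute in polynomial time a
closed guarded formula $\varphi_A$, of length $|A|^{O(1)}$, whose value is $L(A)$
over finite and infinite traces. If $A$ is a reachability automaton, then
$\varphi_A$ is a min-formula.
\end{theorem}

\begin{proof}
Regard $\nxt^{n-r}\Step_r$ as a system with the single input $\Step_r$, and put
\begin{align*}
\Xi&=\sigma_dX_d.\cdots\sigma_1X_1.\bigvee_{r<n}
   \big(C_r\wedge\sh(\nxt^{n-r}\Step_r)\big),\\
\varphi_A&=\Step_{q_0}[\Xi/X_1,\ldots,\Xi/X_d].
\end{align*}
The syntactic claims and the bounds follow from the preceding constructions. In
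particular, the $X_k$ are guarded, because they occur only in the inputs
$\nx(C_r\wedge X_k)$.

Let $f(\bT)$ be the value of the body of $\Xi$. By Lemma~\ref{lem:clock}(b) and
Lemma~\ref{lem:sharing}(b),
\begin{equation}\label{eq:body}
v\in f(\bT)\quad\text{iff}\quad
\text{$v$ is a code of a position $(r,w)$ with $w\in\Step_r(\bT)$}.
\end{equation}
Let $\mathcal W$ be the set of codes of the positions from which Verifier wins the
acceptance game. We use Theorem~\ref{thm:games}(b) to show that $\Xi$ has value
$\mathcal W$.

Suppose that Verifier wins the fixpoint game from $v$. By \eqref{eq:body}, $v$ is a
code of some position. From that position, he plays the acceptance game in stages,
alongside a play of the fixpoint game that follows his winning strategy. At the
start of each stage, the current trace of the fixpoint game is a code of the
current position of the acceptance game. His strategy supplies a tuple $\bT$. By
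\eqref{eq:body} and Lemma~\ref{lem:block}(a), he can either win outright or play a
block, of priority $k$ say, that ends in a position with a code $v'\in T_k$. In the
latter case he takes $(k,v')$ as Refuter's move in the fixpoint game and starts the
next stage. If there are infinitely many stages, the priorities in the fixpoint
game are those of the blocks. The largest priority that occurs infinitely often is
then the same in the two plays, and so it is even. Thus $v\in\mathcal W$.

Conversely, at a trace in $\mathcal W$, let Verifier choose the tuple that
Lemma~\ref{lem:block}(b) provides for the coded position. This move is legal by
\eqref{eq:body}. Each reply $(k,v')$ gives a code of a position that is reached by
a block of priority $k$ following $\eta$. That position is winning, so
$v'\in\mathcal W$ and Verifier can continue. A trace codes only one position, and
$\eta$ is positional. Hence the blocks that arise in an infinite play concatenate
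to a play of the acceptance game that follows $\eta$. Verifier wins that play, and
therefore he also wins the play of the fixpoint game.

It follows that $\varphi_A$ has value $\Step_{q_0}(\mathcal W,\ldots,\mathcal W)$.
This set is contained in $L(q_0)$ by Lemma~\ref{lem:block}(a). It contains $L(q_0)$
by Lemma~\ref{lem:block}(b) and monotonicity. \qed
\end{proof}

\begin{remark}
As observed in \cite{BFL}, a polynomial-time translation of this kind has to solve
parity games. A parity game is an automaton that reads $a^\omega$. A formula can be
evaluated on $a^\omega$ in linear time, by reading its min-variables as $\false$
and its max-variables as $\true$. So Theorem~\ref{thm:main} implies
Theorem~\ref{thm:parity}.
\end{remark}

\subsection{From Automata to Monitors}

\begin{theorem}\label{thm:monitor}
For every reachability automaton $A$, one can compute in polynomial time a parallel
monitor $m_A$, of size $|A|^{O(1)}$, that accepts exactly the finite traces in
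$L(A)$. All of its sums are deterministic. No monitor reachable from $m_A$ has an
infinite sequence of $\tau$-steps, and each one that has no $\tau$-step can perform
every action. If a finite trace $u$ is in $L(A)$, then \emph{every} execution on
$u$ ends in $\yes$ once no further $\tau$-step is possible.
\end{theorem}

\begin{proof}
We apply to $\varphi_A$ the synthesis of \cite{adv}, with $\mend$ in place of
$\no$. It maps $\true$, $\false$, $\wedge$, $\vee$, $\min X$, and $X$ to $\yes$,
$\mend$, $\otimes$, $\oplus$, $\rec x$, and $x$, respectively. It maps
$\dia{a}\varphi$ to $a.m_\varphi+\sum_{c\neq a}c.\mend$, where $m_\varphi$ is the
image of $\varphi$. The size grows by a constant factor.

The result is closed and does not contain $\no$. Its variables are guarded by
action prefixes, and its prefixes occur only in sums $\sum_{a\in\Act}a.m_a$.
Transitions preserve these properties. Read such a monitor $m$ back as a formula,
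with a sum read as $\bigvee_a\dia{a}m_a$, and let $\mathcal L(m)$ be the set of
finite traces that satisfy it. Inspecting the rules, we see that a $\tau$-step
preserves $\mathcal L$, and that $m\xrightarrow{a}m'$ implies
$\mathcal L(m')=\{u\mid au\in\mathcal L(m)\}$.

By guardedness, each $\tau$-step decreases the number of occurrences of
$\texttt{rec}$, $\otimes$, and $\oplus$ that are not under a prefix. So there is no
infinite sequence of $\tau$-steps. A monitor $m$ with no $\tau$-step is either
$\yes$ or is built with $\otimes$ and $\oplus$ from sums and $\mend$. It can
perform every action, and $\mathcal L(m)$ contains the empty trace exactly when
$m=\yes$. Since $\mathcal L(m_A)=L(A)\cap\Act^*$, all the claims follow. \qed
\end{proof}

\begin{corollary}\label{cor:nfa}
Every irrevocable NFA with $n$ states has an equivalent parallel monitor of size
$n^{O(1)}$ in which all sums are deterministic.
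\end{corollary}

Theorem~\ref{thm:old} shows that parallel composition is essential here. Monitors
that reject instead of accepting are obtained by exchanging $\yes$ with $\no$ and
$\otimes$ with $\oplus$.

\section{Translating with Shared Subformulae}
\label{sec:shared}

So far, each transition of the automaton has been given by a tree. We now allow
these trees to share their parts. In an \emph{automaton with silent moves},
$\delta(q)$ may also contain a \emph{bare} state $q'$ as an atom, provided that
$q'<q$. Verifier may always include such atoms in his set. If Refuter chooses one,
the play moves from $(q,w)$ to $(q',w)$. These automata are the systems of
equations in which every cycle of dependencies passes through a modality.

\begin{lemma}\label{lem:bare}
Let $S$ be as in the definition of an acyclic system, except that the variables
$Y_i$ with $i<j$ may occur anywhere in $F_j$. Suppose that every input in the
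unfolding of $S$ lies under a modality. Then Lemma~\ref{lem:sharing} holds for $S$,
except that $\sh(S)$ need not be guarded.
\end{lemma}

\begin{proof}
Normalize as before; the right-hand sides may now also contain bare variables. We
first remove these from the last equation. Consider the variables $Y_j$ that are
reachable from $Y_m$ through bare occurrences, including $Y_m$. By assumption,
their equations have no inputs. For each such $j$ and each action $a$, add a
variable $Y_j^a$. Its right-hand side results from $F_j$ by simultaneously
replacing each bare $Y_i$ by $Y_i^a$, each $\dia{a}Y_i$ by $Y_i$, and each
$\dia{c}Y_i$ with $c\neq a$ by $\false$. Then $aw\in Y_j$ exactly when
$w\in Y_j^a$. Add a new last equation, with right-hand side $\true$ if the empty
trace is in $Y_m$ and $\bigvee_a\dia{a}Y_m^a$ otherwise. The value is unchanged and
the depth is still at most $h$. Renumber the equations as
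$Y_1=F_1,\ldots,Y_m=F_m$.

Define $\hat Y_j$, $K$, and $\overline K$ as in Lemma~\ref{lem:sharing}. For each
$j<m$ we now use two variables. Outside $K$, the variable $Z_j$ is to agree with
$\hat Y_j$, and $Z'_j$ is to agree with $\overline K\cap\nx(K\cap\hat Y_j)$. Obtain
$H_j$ from $F_j$ by the replacements
\[
\text{bare }Y_i\mapsto Z_i,\qquad
\dia{a}Y_i\mapsto\dia{a}(\overline K\wedge Z_i)\vee(\dia{a}\true\wedge Z'_i).
\]
Let $H'_j$ be the conjunction of $\nx(K)$ with the result of applying to $F_j$ the
replacements
\[
\text{bare }Y_i\mapsto Z'_i,\qquad
\dia{a}Y_i\mapsto\nx(\dia{a}Z_i),\qquad
\text{input }\chi\mapsto\nx(\chi).
\]
Suppose that $Z_i$ and $Z'_i$ have their intended values outside $K$ for all $i<j$.
Then $\overline K\wedge H_j$ and $\overline K\wedge H'_j$ have the values intended
for $Z_j$ and $Z'_j$ outside $K$. For the first formula, split cases on whether
$w[1..]$ lies in $\overline K$ or in $K$. For the second, apply \eqref{eq:colour}
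to $w[1..]$.

Now bind $Z_1,Z'_1,\ldots,Z_{m-1},Z'_{m-1}$ in this order, each with a body of the
same form as that of $\psi_j$, using $H_j$ for $Z_j$ and $H'_j$ for $Z'_j$. The
innermost formula is $G_m$, which is correct on $K$ because $F_m$ has no bare
variables. The downward induction of Lemma~\ref{lem:sharing}, and its treatment of
systems without inputs, apply unchanged. \qed
\end{proof}

A formula is \emph{well-named} if each of its variables is bound by only one of its
distinct subformulae.

\begin{theorem}\label{thm:silent}
Every automaton $A$ with silent moves is equivalent to
\begin{enumerate}
\item[(a)] a closed formula of length $|A|^{O(1)}$, and
\item[(b)] a closed, guarded, well-named formula with $|A|^{O(1)}$ distinct
subformulae.
\end{enumerate}
\end{theorem}

\begin{proof}
We extend the constructions of Section~\ref{sec:bounds} to bare states. In
Lemma~\ref{lem:theta}, a bare $r'$ in the equation obtained from $\delta(r)$ for
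$Y_{r,h}$ becomes the bare variable $Y_{r',h}$. In the definition of
$\Win(r,k,t)$, a bare $r'$ is read as $\Win(r',k',t)$. In $F(r,k,t)$, it becomes
the bare variable $Y_{r',k',t}$, and $B_{q,\ell}$ now has equations for odd $t$ as
well. Equations with the same $h$ or $t$ are listed by increasing state, and those
that come after the designated last equation are dropped. The index $t$ counts only
the moves that consume an action, while the priority of a block takes account of
all its moves. There are fewer than $n$ consecutive silent moves. Hence the proofs
of Lemmata~\ref{lem:theta} and~\ref{lem:block} and of Theorem~\ref{thm:main} go
through, with an inner induction on the state in each induction on $h$ or $t$.

The systems that now contain bare variables either have no inputs or are the
$B_{q,\ell}$, whose inputs lie under at least $\ell-1$ modalities. So
Lemma~\ref{lem:bare} applies to them. Lemma~\ref{lem:sharing} applies to the other
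systems, since it needs guarded inputs only to make its output guarded. This
proves (a).

For (b), replace $\sh(S)$ throughout by the unfolding of $S$, with $\nxt$ expanded
into $\nx$. The unfolding has exactly the value of $S$, so the proof of correctness
is unaffected. Each subexpression of $S$ contributes a bounded number of distinct
subformulae, and the final substitution of $\Xi$ at most doubles their number. The
only remaining binders are those of $P_p$, $\Tail_p$, and $\Xi$. We give them
distinct variables, and each occurrence of such a variable lies under an $\nx$
inside its binder. \qed
\end{proof}

\begin{corollary}\label{cor:shared}
Over infinite traces, every closed well-named formula with $N$ distinct subformulae
is equivalent to a formula of length $N^{O(1)}$, and to a guarded well-named
formula with $N^{O(1)}$ distinct subformulae.
\end{corollary}

\begin{proof}
Kupke, Marti, and Venema \cite{KMV} (see also \cite{SN}) transform such a formula
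into an equivalent \emph{guarded parity formula} with $O(N^2)$ vertices. This is a
graph with priorities, whose vertices are labelled by literals, connectives, or
modalities, and in which every cycle passes through a modality. Over infinite
traces, literals and boxes can be expressed with diamonds, since
$[a]\chi\equiv\dia{a}\chi\vee\bigvee_{c\neq a}\dia{c}\true$. Taking the vertices as
states, with one more state for $\true$, gives an automaton with silent moves. Now
apply Theorem~\ref{thm:silent}. \qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Over traces, automata are at most polynomially more succinct than formulae of
$\muhml$, and reachability automata are at most polynomially more succinct than
parallel monitors. The exponential lower bound of \cite{det} therefore reflects the
absence of parallel composition from regular monitors. The tree shape of a term
does not force it.

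\paragraph{Summary of Bounds:}
Table~\ref{tab:bounds} compares our results with the earlier upper bounds known to
us. The first three rows use only classical facts. The last three use
Theorem~\ref{thm:parity}, and are quasi-polynomial without it.

\begin{table}[h]\centering
\begin{tabular}{|l|l|c|c|}
\hline
from & to & earlier & here \\ \hline
irrevocable DFA & parallel monitor & $2^{O(n)}$ & $n^{O(1)}$ \\
irrevocable NFA & parallel monitor & $2^{O(n\log n)}$ & $n^{O(1)}$ \\
B\"uchi automaton & guarded formula (length) & exponential & $n^{O(1)}$ \\ \hline
alternating parity automaton & guarded formula (length) & exponential & $n^{O(1)}$ \\
formula (subformulae) & formula (length) & exponential & $n^{O(1)}$ \\
formula (subformulae) & guarded formula (subformulae) & exponential & $n^{O(1)}$ \\
\hline
\end{tabular}
\caption{The cost of each translation over traces, for a source of size $n$}
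\label{tab:bounds}
\end{table}

\paragraph{Limitations:}
We have not optimized the exponents, and they are large. Our bounds concern the
size of a monitor's description, and we claim no bound on the time or the memory
that it uses per action. The clock depends on each position having a single future,
so the construction does not extend to branching time. Finally,
Theorem~\ref{thm:silent} does not cover systems of equations with cycles that avoid
all modalities, except for those that arise from formulae as in
Corollary~\ref{cor:shared}.

\begin{thebibliography}{99}

\bibitem{det}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir, and
S.~\"O. Kjartansson. Determinizing monitors for HML with recursion. arXiv preprint,
2016. Journal version: \emph{J. Log. Algebr. Methods Program.}, 111, 2020.

\bibitem{adv}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir, and K.~Lehtinen.
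Adventures in monitorability: from branching to linear time and back again.
\emph{Proc. ACM Program. Lang.}, 3(POPL), 2019.

\bibitem{cost}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir, and K.~Lehtinen.
The cost of monitoring alone. arXiv:1902.05152, 2019.

\bibitem{BKMP}
P.~Baldan, B.~K\"onig, C.~Mika-Michalski, and T.~Padoan. Fixpoint games on
continuous lattices. \emph{Proc. ACM Program. Lang.}, 3(POPL), 2019.

\bibitem{Bekic}
H.~Beki\'c. Definable operations in general algebras, and the theory of automata
and flowcharts. In \emph{Programming Languages and Their Definition}, LNCS 177,
pages 30--55. Springer, 1984.

\bibitem{BFL}
F.~Bruse, O.~Friedmann, and M.~Lange. On guarded transformation in the modal
$\mu$-calculus. \emph{Log. J. IGPL}, 23(2):194--216, 2015.

\bibitem{CJKLS}
C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games
in quasipolynomial time. In \emph{STOC}, pages 252--263, 2017.

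\bibitem{CV}
R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal
parallel list ranking. \emph{Inform. and Control}, 70(1):32--53, 1986.

\bibitem{Comin}
C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{DJN}
S.~Dziembowski, M.~Jurdzi\'nski, and D.~Niwi\'nski. On the expression complexity of
the modal $\mu$-calculus model checking. Unpublished manuscript, 1996.

\bibitem{EZ}
A.~Ehrenfeucht and P.~Zeiger. Complexity measures for regular expressions.
\emph{J. Comput. Syst. Sci.}, 12(2):134--146, 1976.

\bibitem{EJ}
E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In
\emph{FOCS}, pages 368--377, 1991.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{FAI}
A.~Francalanza, L.~Aceto, and A.~Ing\'olfsd\'ottir. On verifying Hennessy-Milner
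logic with recursion at runtime. In \emph{RV}, LNCS 9333, pages 71--86. Springer,
2015.

\bibitem{GH}
H.~Gruber and M.~Holzer. Finite automata, digraph connectivity, and regular
expression size. In \emph{ICALP}, LNCS 5126, pages 39--50. Springer, 2008.

\bibitem{Krieger}
W.~Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory
Dynam. Systems}, 2:195--202, 1982.

\bibitem{KMV}
C.~Kupke, J.~Marti, and Y.~Venema. Size matters in the modal $\mu$-calculus.
arXiv:2010.14430, 2020.

\bibitem{Linial}
N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.},
21(1):193--201, 1992.

\bibitem{SN}
H.~Seidl and A.~Neumann. On guarding nested fixpoints. In \emph{CSL}, LNCS 1683,
pages 484--498. Springer, 1999.

\bibitem{Thomas}
W.~Thomas. Classifying regular events in symbolic logic. \emph{J. Comput. Syst.
Sci.}, 25(3):360--376, 1982.

\end{thebibliography}

\end{document}
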